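\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}

\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\supp}{supp}
\newcommand{\FBL}{\mathrm{FBL}}

\begin{document}

\title{Inductive Limits of Projective Banach Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every separable Banach lattice is a sequential inductive
limit of $1^{+}$-projective Banach lattices. This answers a question of
Kania and Niwi\'nski, who asked for semiprojective building blocks.

The building blocks can be taken to embed in the limit. This comes from
a structure theorem: every separable Banach lattice is the closure of an
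increasing union of closed sublattices, each lattice isomorphic to the
continuous functions on a finite polyhedron.

An example in the last section shows that the embeddings cannot, in
general, be isometric, or even uniformly bounded below.
\end{abstract}

\maketitle

\section{Introduction}

There are two classical ways to approximate a Banach lattice from the
inside. In a lattice such as
\[
L_{1}[0,1]
\]
one uses step functions, and so finite-dimensional sublattices. In a
lattice such as
\[
C(\Omega),\qquad \Omega\mbox{ a connected compact metric space,}
\]
there are no step functions except the constants. Here one uses
Freudenthal's expansion \cite{Freudenthal} of $\Omega$ as an inverse
limit of finite polyhedra with surjective bonding maps. A general Banach
lattice may have neither nontrivial band projections nor nonzero
real-valued homomorphisms, and then neither method applies as it stands.

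In both cases the approximating sublattices are projective, by results
of de~Pagter and Wickstead \cite{dePagterWickstead}. More generally,
$C(\Omega)$ is $1^{+}$-projective exactly when $\Omega$ is an absolute
neighborhood retract \cite{AMR-CK}. Projectivity is a severe
restriction. For instance, $c_{0}$ is not projective \cite{AMR-c0}.

Blackadar \cite{Blackadar} asked whether every separable
$C^{*}$-algebra is an inductive limit of semiprojective ones; see
\cite{LoringShulman,Thiel} for partial results. Kania and Niwi\'nski
have studied semiprojectivity for Banach lattices, and they pose the
corresponding problem \cite[Question 8.3]{KaniaNiwinski}. Is each
separable Banach lattice the limit of a sequence of separable
semiprojective Banach lattices, along contractive lattice homomorphisms?

We show that it is. (We say nothing new about the question for
$C^{*}$-algebras.) For every separable Banach lattice $X,$
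Theorem~\ref{thm:limit} gives an isometric presentation
\[
X=\lim_{\longrightarrow}P_{n}
\]
that is better than requested in three ways. The $P_{n}$ are
$1^{+}$-projective. Each is the lattice of continuous functions on a
finite polyhedron, with an equivalent norm. Finally, each map
$P_{n}\rightarrow X$ is an isomorphism onto a closed sublattice.

The last property takes most of the work. It rests on
Theorem~\ref{thm:union}, which extends the two classical approximations,
up to lattice isomorphism, to all separable Banach lattices. One
consequence is that a separable Banach lattice either contains a lattice
copy of $C[0,1]$ or is the closure of an increasing union of
finite-dimensional sublattices. Theorem~\ref{thm:sharp} shows that the
change of norm on the $P_{n}$ cannot be avoided.

The idea of making a map into a polyhedron irreducible, by sweeping out
every simplex that can be missed, is Freudenthal's. Surjectivity is not
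enough for our purposes, as we need a lower bound in the norm of $X.$ So
we also sweep out a simplex when it can be missed after discarding an
element of small norm. What was discarded is put back at the next stage,
and for this reason our connecting maps do not preserve order units.

All vector lattices are real, and \emph{homomorphism} means linear
lattice homomorphism. A homomorphism between Banach lattices is
automatically bounded. For background see \cite{MeyerNieberg}. We will
make constant use of Kakutani's theorem: if $e$ is a positive element of
a Banach lattice $X,$ then the ideal
\[
X_{e}=\left\{ x\in X\,\left|\,|x|\leq ce\mbox{ for some }c>0\right.\right\}
\]
is isomorphic as a vector lattice to $C(\Omega),$ for a compact
Hausdorff space $\Omega,$ with $e$ corresponding to $1.$

\section{Polyhedral Relations}

\begin{defn}
A \emph{complex} on a finite set $V$ is a family $K$ of subsets of $V$
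that contains $\emptyset$ and is closed under passing to subsets. For
$y$ in $\mathbb{R}^{V}$ let $s(y)=\sum_{v}y_{v},$ and set
\[
\cone K=\left\{ y\in\mathbb{R}_{+}^{V}\,\left|\,\supp y\in K\right.\right\} ,
\qquad
|K|=\left\{ y\in\cone K\,\left|\,s(y)=1\right.\right\} .
\]
\end{defn}

Thus $|K|$ is a finite polyhedron, possibly empty. We write $C(K)$ for
$C(|K|).$ We identify each element of $C(K)$ with its positively
homogeneous extension to $\cone K,$ which is continuous. The constant
function $1$ becomes $s.$

\begin{defn}
A \emph{representation of $K$} in a vector lattice $Y$ is a family
$u=(u_{v})_{v\in V}$ of positive elements of $Y$ such that
\[
\bigwedge_{v\in\sigma}u_{v}=0\qquad(\sigma\subseteq V,\ \sigma\notin K).
\]
\end{defn}

\begin{example}
If $K$ consists of the empty set and the singletons, a representation is
a family of disjoint positive elements.
\end{example}

\begin{example}
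\label{exa:maps}
A representation of $K$ in $C(\Omega)$ is the same thing as a continuous
map $u:\Omega\rightarrow\cone K.$ In particular, the coordinate
functions $y_{v}$ form a representation of $K$ in $C(K).$
\end{example}

We record the form of the standard homogeneous functional calculus that
we need.

\begin{lem}
\label{lem:calculus}
Suppose $u$ is a representation of $K$ in a Banach lattice $Y.$
\begin{enumerate}
\item There is a unique homomorphism $f\mapsto f(u)$ from $C(K)$ to $Y$
that sends each $y_{v}$ to $u_{v}.$ It satisfies
$\|f(u)\|\leq\|f\|_{\infty}\|s(u)\|.$ If the $u_{v}$ lie in
$Y_{e}=C(\Omega)$ then $f(u)=f\circ u.$
\item If representations $u^{n}$ of $K$ converge to $u,$ coordinatewise
in norm, then $f(u^{n})\rightarrow f(u)$ for all $f$ in $C(K).$
\item Suppose $L$ is a complex and $A$ is a linear map with
$A(\cone K)\subseteq\cone L.$ Then $Au$ is a representation of $L,$ and
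$f(Au)=(f\circ A)(u)$ for all $f$ in $C(L).$
\end{enumerate}
\end{lem}

\begin{proof}
The $u_{v}$ lie in some $Y_{e}=C(\Omega),$ and $f\mapsto f\circ u$ is a
homomorphism with $|f\circ u|\leq\|f\|_{\infty}s(u).$ The vector
sublattice of $C(K)$ generated by the $y_{v}$ contains the constants and
separates points, so it is dense. This gives uniqueness. Statement (2)
holds for $f$ in that sublattice, by continuity of the lattice
operations, and extends to all $f$ by the norm estimate. Statement (3)
is clear in $C(\Omega).$
\end{proof}

\section{Lifting Finitely Many Norm Conditions}

\begin{defn}
A Banach lattice $P$ is \emph{$\lambda$-projective} if, for every Banach
lattice $Y,$ closed ideal $J$ and homomorphism $T:P\rightarrow Y/J,$
there is a homomorphism $\hat{T}:P\rightarrow Y$ that lifts $T$ and has
$\|\hat{T}\|\leq\lambda\|T\|.$ It is \emph{$1^{+}$-projective} if it is
$\lambda$-projective for all $\lambda>1.$
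\end{defn}

Semiprojectivity is the weaker condition in which $J$ is the closure of
an increasing union of closed ideals $J_{n},$ and a lift is only
required into some $Y/J_{n}.$

\begin{defn}
\label{def:norm}
Suppose $F$ is a finite set of positive elements of $C(K),$ one of which
is strictly positive on $|K|.$ Define
\[
\|f\|_{F}=\inf\Big\{ \sum_{g\in F}a_{g}\,\Big|\,
a_{g}\geq0,\ |f|\leq\sum_{g\in F}a_{g}g\Big\} .
\]
\end{defn}

This is a lattice norm equivalent to the supremum norm, and
$\|g\|_{F}\leq1$ for $g$ in $F.$ For any homomorphism $T$ from
$(C(K),\|\cdot\|_{F})$ to a Banach lattice we therefore have
\begin{equation}
\|T\|=\max_{g\in F}\|Tg\|.\label{eq:homNorm}
\end{equation}

The first step in the next proof is an instance of the projectivity of
finitely presented vector lattices \cite{Baker,Beynon}. The second step
rescales a lift by a cutoff from the ideal, in the spirit of the lifting
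of homogeneous relations by Loring and Shulman \cite{LoringShulman}.

\begin{thm}
\label{thm:projective}
For $K$ and $F$ as in Definition~\ref{def:norm}, the Banach lattice
$(C(K),\|\cdot\|_{F})$ is $1^{+}$-projective.
\end{thm}

\begin{proof}
Suppose $T:C(K)\rightarrow Y/J$ is a nonzero homomorphism and
$\epsilon>0.$ Choose positive lifts $a_{v}$ of the $T(y_{v}),$ and let
\[
d=\bigvee_{\sigma\notin K}\bigwedge_{v\in\sigma}a_{v},
\qquad u_{v}=(a_{v}-d)^{+},
\]
where an empty supremum is $0.$ Then $d$ is in $J,$ so $u_{v}$ also
lifts $T(y_{v}).$ For $\sigma\notin K$ we have
\[
\bigwedge_{v\in\sigma}u_{v}=\Big(\bigwedge_{v\in\sigma}a_{v}-d\Big)^{+}=0,
\]
so $u$ is a representation of $K.$ By the uniqueness in
Lemma~\ref{lem:calculus}, $f\mapsto f(u)$ is a lift of $T.$

For $g$ in $F,$ choose $j_{g}$ in $J$ with
$\|g(u)-j_{g}\|\leq\|T\|+\epsilon$ and set $z_{g}=|j_{g}|.$ Since
$(g(u)-z_{g})^{+}\leq|g(u)-j_{g}|,$
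\[
\left\Vert (g(u)-z_{g})^{+}\right\Vert \leq\|T\|+\epsilon.
\]
Choose $N\geq1$ with $\|s(u)\|\leq N\epsilon$ and let
$z=N\sum_{g\in F}z_{g},$ an element of $J.$

Identify $Y_{s(u)+z}$ with $C(\Omega).$ Define
$c:\Omega\rightarrow[0,1]$ to be $(1-z/s(u))^{+}$ where $s(u)>0,$ and to
be $0$ elsewhere. Let $u_{v}^{\prime}=cu_{v}.$ These functions are
continuous, since $c$ is bounded, and is continuous on an open set
outside of which $u_{v}$ vanishes. They form a representation of $K,$
and
\[
0\leq u_{v}-u_{v}^{\prime}\leq z.
\]
Thus $\hat{T}f=f(u^{\prime})$ is again a lift of $T.$

By homogeneity, $g(u^{\prime})=cg(u).$ At any point where $c>0$ we have
$z_{g}<s(u)/N.$ Therefore, on all of $\Omega,$
\[
0\leq g(u^{\prime})\leq(g(u)-z_{g})^{+}+s(u)/N\qquad(g\in F).
\]
By (\ref{eq:homNorm}), $\|\hat{T}\|\leq\|T\|+2\epsilon.$
\end{proof}

\section{Irreducible Representations}

\begin{notation}
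In this section $X$ is a Banach lattice, $e$ is a positive element of
norm one, and $X_{e}$ is identified with $C(\Omega).$ All
representations are in $X_{e}.$ Products are taken in $C(\Omega),$ while
an unadorned norm is that of $X.$ Thus, for $x$ and $y$ in $X_{e},$
\[
\|xy\|\leq\|x\|\,\|y\|_{\infty}.
\]
For a finite family $u$ in $X$ we write $\|u\|=\sum_{v}\|u_{v}\|.$
\end{notation}

\begin{defn}
Suppose $u$ and $u^{\prime}$ are families of positive elements of
$C(\Omega),$ both indexed by $V.$ We write $u^{\prime}\prec u$ if
\[
\supp u^{\prime}(\omega)\subseteq\supp u(\omega)\qquad(\omega\in\Omega).
\]
We call $u^{\prime}$ a \emph{$t$-modification} of $u$ if
$u^{\prime}\prec u$ and $\|s(u^{\prime})-s(u)\|\leq t.$
\end{defn}

Only the sums are required to be close. The individual $u_{v}^{\prime}$
can be far from the $u_{v}.$

If $u^{\prime}\prec u$ and $u$ is a representation of $K,$ then so is
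$u^{\prime}.$ Matrices with nonnegative entries preserve $\prec.$ A
$t^{\prime}$-modification of a $t$-modification is a
$(t+t^{\prime})$-modification.

\begin{defn}
For $\eta>0,$ a representation $u$ of $K$ is \emph{$\eta$-irreducible}
if
\[
\|f(u^{\prime})\|\geq\eta\|f\|_{\infty}
\]
for every $f$ in $C(K)$ and every $\eta$-modification $u^{\prime}$ of
$u.$
\end{defn}

\begin{example}
Let $X=L_{1}[0,1]$ and $e=1.$ The pair $u=(t,1-t)$ is a representation
of the complex consisting of an edge and its faces. The map
$f\mapsto f(u)$ is injective, but it is not bounded below. The
characteristic functions of the two halves of the interval form a
$0$-modification of $u.$ They are a $\frac{1}{4}$-irreducible
representation of the subcomplex in which the edge has been deleted,
provided we take the right half first.
\end{example}

\begin{lem}
\label{lem:irreducible}
Suppose $w$ is a representation of $L$ and $t>0.$ There are a complex
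$K\subseteq L,$ a number $\eta>0$ and a $t$-modification $u$ of $w$ that
is an $\eta$-irreducible representation of $K.$
\end{lem}

\begin{proof}
Let $N$ be the number of sets in $L,$ and let $\delta=t/N.$ For
$j\geq0,$ let $m(j)$ be the least cardinality of a complex
$K\subseteq L$ such that some $j\delta$-modification of $w$ is a
representation of $K.$ Then
\[
N\geq m(0)\geq m(1)\geq\cdots\geq1,
\]
so $m(j)=m(j+1)$ for some $j<N.$ Fix this $j,$ and choose $K$ and a
$j\delta$-modification $u$ of $w$ that realize $m(j).$ Let
$\eta=\delta/3.$

Suppose $u$ is not $\eta$-irreducible. Then there are an
$\eta$-modification $u^{\prime}$ of $u$ and an $f$ in $C(K)$ with
\[
\|f\|_{\infty}=1,\qquad\|f(u^{\prime})\|<\eta.
\]
The points whose support is a maximal element of $K$ are dense in $|K|.$
Choose such a point $p,$ with support $\sigma,$ so that
$|f(p)|>\frac{1}{2}.$ As $\sigma$ is maximal and nonempty,
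$K\setminus\{\sigma\}$ is a complex. Let $b=s\wedge2|f|,$ and notice
that $s-b$ is nonnegative and vanishes on the ray $\mathbb{R}_{+}p.$

For $y$ in $\cone K,$ set
\[
y^{\flat}=y-\Big(\min_{v\in\sigma}\frac{y_{v}}{p_{v}}\Big)p.
\]
Then $0\leq y^{\flat}\leq y,$ and some coordinate of $y^{\flat}$ in
$\sigma$ is zero. Also, $y^{\flat}=0$ exactly when $y$ is in
$\mathbb{R}_{+}p.$ Define
\[
R:\cone K\rightarrow\cone\left(K\setminus\{\sigma\}\right)
\]
to be $0$ on $\mathbb{R}_{+}p,$ and elsewhere by
\[
R(y)=\frac{s(y)-b(y)}{s(y^{\flat})}\,y^{\flat}.
\]
For all $y$ we have $\supp R(y)\subseteq\supp y$ and
$s(R(y))=s(y)-b(y).$ The last equation shows that $R$ is continuous at
the points of $\mathbb{R}_{+}p,$ and so it is continuous everywhere.

Now $u^{\prime\prime}=R\circ u^{\prime}$ is a representation of
$K\setminus\{\sigma\}.$ It satisfies $u^{\prime\prime}\prec u^{\prime}$
and
\[
\|s(u^{\prime})-s(u^{\prime\prime})\|=\|b(u^{\prime})\|
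\leq2\|f(u^{\prime})\|<2\eta.
\]
It is therefore a $(j+1)\delta$-modification of $w,$ which contradicts
$m(j+1)=m(j).$
\end{proof}

\begin{lem}
\label{lem:refine}
Suppose $u$ is a representation of a complex $K$ on $V,$ that $x$ is in
$X_{e}$ and that $\epsilon>0.$ There exist
\begin{itemize}
\item a complex $K^{\prime}$ on a finite set $V^{\prime},$
\item a number $\eta^{\prime}>0$ and an $\eta^{\prime}$-irreducible
representation $u^{\prime}$ of $K^{\prime},$
\item a matrix $A:\mathbb{R}^{V^{\prime}}\rightarrow\mathbb{R}^{V}$ with
nonnegative entries and $A(\cone K^{\prime})\subseteq\cone K,$
\item a linear functional $\ell$ on $\mathbb{R}^{V^{\prime}}$
\end{itemize}
such that
\[
Au^{\prime}\prec u,\qquad\|Au^{\prime}-u\|\leq\epsilon,\qquad
\|\ell(u^{\prime})-x\|\leq\epsilon.
\]
\end{lem}

\begin{proof}
Let $0<\delta<1.$ Cover $\Omega$ by finitely many nonempty open sets
$O_{a},$ for $a$ in $V^{\prime},$ on each of which $x$ and all the
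$u_{v}$ oscillate by less than $\delta.$ Choose $\omega_{a}$ in $O_{a}$
and a partition of unity $w=(w_{a})$ subordinate to the cover. Then
$s(w)=e,$ and $w$ is a representation of the nerve
\[
L=\Big\{ \sigma\subseteq V^{\prime}\,\Big|\,
\bigcap_{a\in\sigma}O_{a}\neq\emptyset\Big\} .
\]
Define
\[
A_{va}=(u_{v}(\omega_{a})-\delta)^{+},\qquad
\ell(y)=\sum_{a}x(\omega_{a})y_{a}.
\]
For $\omega$ in $O_{a}$ we have
\begin{equation}
u_{v}(\omega)-2\delta\leq A_{va}\leq u_{v}(\omega).\label{eq:entries}
\end{equation}
Given $y$ in $\cone L,$ pick $\omega$ that lies in $O_{a}$ for all $a$
in $\supp y.$ By (\ref{eq:entries}),
$\supp Ay\subseteq\supp u(\omega).$ Thus $A(\cone L)\subseteq\cone K.$

Lemma~\ref{lem:irreducible} gives $K^{\prime}\subseteq L$ and a
$\delta$-modification $u^{\prime}$ of $w$ that is an
$\eta^{\prime}$-irreducible representation of $K^{\prime}.$ Let
$h=s(u^{\prime}),$ so $\|h-e\|\leq\delta$ and $\|h\|\leq2.$ Since
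$u_{a}^{\prime}$ vanishes off $O_{a},$
\[
hu_{v}-2\delta h\leq(Au^{\prime})_{v}\leq hu_{v},\qquad
|\ell(u^{\prime})-hx|\leq\delta h.
\]
It follows that $Au^{\prime}\prec u,$ and that
\[
\|(Au^{\prime})_{v}-u_{v}\|\leq\delta\left(4+\|u_{v}\|_{\infty}\right),
\qquad
\|\ell(u^{\prime})-x\|\leq\delta\left(2+\|x\|_{\infty}\right).
\]
We finish by taking $\delta$ small.
\end{proof}

\section{Unions and Inductive Limits}

\begin{thm}
\label{thm:union}
Suppose $X$ is a separable Banach lattice. There are closed sublattices
\[
E_{1}\subseteq E_{2}\subseteq\cdots\subseteq X
\]
with dense union such that each $E_{m}$ is lattice isomorphic to the
continuous functions on a finite polyhedron.
\end{thm}

\begin{proof}
Assume $X\neq\{0\}.$ If $(d_{i})$ is dense in the unit ball and $e$ is
the normalization of $\sum2^{-i}|d_{i}|,$ then $X_{e}$ is dense in $X.$
Choose a sequence $x_{1},x_{2},\ldots$ in $X_{e}$ of which every tail is
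dense in $X.$

Let $K_{0}$ be the complex with one vertex, and let $u^{0}$ be its
representation by $e.$ For $n\geq1,$ apply Lemma~\ref{lem:refine} to
$u^{n-1},$ $x_{n}$ and a number $\epsilon_{n}\leq2^{-n}$ specified
below. This gives an $\eta_{n}$-irreducible representation $u^{n}$ of a
complex $K_{n},$ a matrix $A_{n}$ and a functional $\ell_{n}.$ Set
$u^{m,m}=u^{m}$ and, for $m<n,$
\[
u^{m,n}=A_{m+1}\cdots A_{n}u^{n}.
\]
This is a representation of $K_{m},$ and
\[
u^{m,n}-u^{m,n-1}=A_{m+1}\cdots A_{n-1}\left(A_{n}u^{n}-u^{n-1}\right).
\]
The matrices $A_{m+1},\ldots,A_{n-1},$ as well as $\eta_{m}$ and
$\ell_{m},$ are known before $\epsilon_{n}$ is chosen. We take
$\epsilon_{n}$ so small that, for $1\leq m<n,$
\begin{equation}
\left\Vert u^{m,n}-u^{m,n-1}\right\Vert \leq2^{-n}\eta_{m},
\qquad
\left\Vert \ell_{m}(u^{m,n})-\ell_{m}(u^{m,n-1})\right\Vert \leq2^{-n}.
\label{eq:summable}
\end{equation}

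Fix $m\geq1.$ From $A_{n}u^{n}\prec u^{n-1}$ we get
$u^{m,n}\prec u^{m,n-1}.$ With (\ref{eq:summable}), this shows that
every $u^{m,n}$ is an $\eta_{m}$-modification of $u^{m}.$ Therefore
\[
\|f(u^{m,n})\|\geq\eta_{m}\|f\|_{\infty}\qquad(f\in C(K_{m}),\ n\geq m).
\]
Also by (\ref{eq:summable}), the $u^{m,n}$ converge as
$n\rightarrow\infty$ to a family $\bar{u}^{m}$ in $X.$ It need not lie
in $X_{e},$ but it is a representation of $K_{m},$ since the lattice
operations are continuous. Define
\[
T_{m}:C(K_{m})\rightarrow X,\qquad T_{m}f=f(\bar{u}^{m}).
\]
By Lemma~\ref{lem:calculus}(2), $\|T_{m}f\|\geq\eta_{m}\|f\|_{\infty}.$
Thus $T_{m}$ is a lattice isomorphism onto a closed sublattice $E_{m}.$

Since $\bar{u}^{m}=A_{m+1}\bar{u}^{m+1},$ Lemma~\ref{lem:calculus}(3)
gives
\[
T_{m}f=T_{m+1}(f\circ A_{m+1}),
\]
and so $E_{m}\subseteq E_{m+1}.$ Finally, $\ell_{m}(\bar{u}^{m})$ is in
$E_{m}$ and
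\[
\left\Vert \ell_{m}(\bar{u}^{m})-x_{m}\right\Vert
\leq\epsilon_{m}+\sum_{n>m}2^{-n}\leq2^{1-m}.
\]
As every tail of $(x_{m})$ is dense, so is the union of the $E_{m}.$
\end{proof}

The inductive limit of a sequence of Banach lattices along contractive
homomorphisms is the separated completion of the algebraic limit. The
seminorm of an element is the limit of the norms of its successive
images.

\begin{thm}
\label{thm:limit}
Every separable Banach lattice $X$ is lattice isometric to the inductive
limit of a sequence
\[
P_{1}\rightarrow P_{2}\rightarrow P_{3}\rightarrow\cdots
\]
of Banach lattices and contractive homomorphisms such that:
\begin{enumerate}
\item each $P_{n}$ is $1^{+}$-projective, and so semiprojective;
\item each $P_{n}$ is lattice isomorphic to the continuous functions on
a finite polyhedron, and so is separable;
\item each connecting map, and each canonical map $P_{n}\rightarrow X,$
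is a lattice isomorphism onto a closed sublattice.
\end{enumerate}
\end{thm}

\begin{proof}
Take $T_{n}:C(K_{n})\rightarrow E_{n}$ from the proof of
Theorem~\ref{thm:union}. Let $B_{n}$ be the positive part of the unit
ball of $E_{n},$ and let $D_{n}$ be a countable dense subset of $B_{n}.$
Choose finite sets
\[
F_{1}\subseteq F_{2}\subseteq\cdots,\qquad F_{n}\subseteq B_{n},
\]
so that $F_{n}$ contains a strictly positive multiple of $T_{n}(1),$ and
so that $\bigcup F_{n}$ contains every $D_{m}.$ Identify $E_{n}$ with
$C(K_{n})$ and let $P_{n}$ be $E_{n}$ with the norm
$\|\cdot\|_{F_{n}}.$ This norm is equivalent to that inherited from $X,$
and $P_{n}$ is $1^{+}$-projective by Theorem~\ref{thm:projective}.

For $x$ in $E_{n},$
\[
\|x\|\leq\|x\|_{F_{n+1}}\leq\|x\|_{F_{n}}.
\]
We take the inclusions as connecting maps. Since $\bigcup E_{n}$ is
dense, it only remains to show that $\|x\|_{F_{n}}\rightarrow\|x\|$ for
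$x$ in $E_{m}.$

Assume $\|x\|=1$ and let $\epsilon>0.$ By the equivalence of the two
norms on $E_{m},$ there is $g$ in $D_{m}$ with
$\left\Vert |x|-g\right\Vert _{F_{m}}<\epsilon.$ For large $n$ we have
$g\in F_{n},$ and then
\[
\|x\|_{F_{n}}\leq\|g\|_{F_{n}}+\left\Vert |x|-g\right\Vert _{F_{m}}
\leq1+\epsilon.\qedhere
\]
\end{proof}

\begin{cor}
Suppose $X$ is a separable Banach lattice with no closed sublattice that
is lattice isomorphic to $C[0,1].$ Then $X$ is the closure of an
increasing union of finite-dimensional sublattices.
\end{cor}

\begin{proof}
If some $K_{m}$ contains a two-element set $\{v,v^{\prime}\},$ then
$y_{v}$ maps $|K_{m}|$ onto $[0,1].$ Composition with $y_{v}$ embeds
$C[0,1]$ in $C(K_{m}),$ and so in $X.$ Hence every $|K_{m}|$ is a finite
set.
\end{proof}

This applies, for example, to every Banach lattice with separable dual.
No order completeness is needed.

\section{A Lattice having no Uniform Approximation}

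The constants $\eta_{m}$ above are not under control. We show that no
other construction could control them. The argument is a gliding hump in
a free Banach lattice, a method used for $c_{0}$ in \cite{AMR-c0}.

We need the following facts about the free Banach lattice
$\FBL(\mathbb{N})$ on generators $\delta_{1},\delta_{2},\ldots,$ from
\cite{dePagterWickstead,ART}. Any sequence $(d_{i})$ in the unit ball of
a Banach lattice $E$ determines a unique contractive homomorphism
$\FBL(\mathbb{N})\rightarrow E$ with $\delta_{i}\mapsto d_{i}.$ The
elements of $\FBL(\mathbb{N})$ are positively homogeneous functions on
$\ell_{\infty},$ with pointwise operations and
$\delta_{i}(\xi)=\xi(i).$ On bounded sets they are continuous for
coordinatewise convergence, and they satisfy
\begin{equation}
\sum_{j=1}^{N}|h(\zeta_{j})|\leq\|h\|\,\sup_{i}\sum_{j=1}^{N}|\zeta_{j}(i)|
\qquad(\zeta_{1},\ldots,\zeta_{N}\in\ell_{\infty}).\label{eq:free}
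\end{equation}

\begin{notation}
For a positive integer $N,$ let $Z_{N}$ be $C[0,1]$ with the norm
\[
\|f\|=\max\left(\|f\|_{\infty},N|f(0)|\right).
\]
Let $Z$ be the $c_{0}$-sum of the $Z_{N}.$ Let $a_{N}$ and $b_{N}$ be
the functions $1$ and $t$ in the summand $Z_{N}.$
\end{notation}

\begin{lem}
\label{lem:lowerBound}
Suppose $E$ is a closed sublattice of $Z$ that has distance less than
$\frac{1}{4}$ from each of $a_{N}$ and $b_{N}.$ If $E$ is
$\lambda$-projective then $\lambda\geq N/20.$
\end{lem}

\begin{proof}
Choose $a$ and $b$ in $E$ at distance less than $\frac{1}{4}$ from
$a_{N}$ and $b_{N}.$ Replacing $a$ by $|a|,$ we may assume $a\geq0.$ For
$f$ in $Z,$ write $f(t)$ for the value at $t$ of the component of $f$ in
$Z_{N}.$ Then $\frac{3}{4}<a(t)<\frac{5}{4},$ and
\[
\chi_{t}(f)=f(t)/a(t)
\]
is a pointwise continuous family of homomorphisms
$E\rightarrow\mathbb{R}$ with
\[
\chi_{t}(a)=1,\qquad\|\chi_{t}\|\leq2,\qquad\|\chi_{0}\|\leq2/N.
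\]
Since $\chi_{0}(b)<\frac{1}{3}$ and $\chi_{1}(b)>\frac{3}{5},$ the
largest $t_{0}$ with $\chi_{t_{0}}=\chi_{0}$ is less than $1.$

Let
\[
G=\left\{ f\in E\,\left|\,0\leq f\leq a,\ f(0)=0\right.\right\} .
\]
This set is closed under finite suprema. Its elements have norm at most
$2,$ as the components of $a$ outside $Z_{N}$ have norm less than
$\frac{1}{4}.$ For each $t>t_{0}$ there is $f$ in $G$ with
$\chi_{t}(f)=1.$ Indeed, take $g$ in $E$ with
$\chi_{t}(g)\neq\chi_{0}(g)$ and let
$f=a\wedge c\,|g-\chi_{0}(g)a|$ for a large constant $c.$

Let $(d_{i})$ be dense in the unit ball of $E.$ The corresponding
homomorphism $Q:\FBL(\mathbb{N})\rightarrow E$ identifies $E$
isometrically with $\FBL(\mathbb{N})/\ker Q.$ So there is a homomorphism
$S:E\rightarrow\FBL(\mathbb{N})$ with $QS=\mathrm{id}$ and
$\|S\|\leq\lambda.$ Let $\xi_{t}=(\chi_{t}(d_{i}))_{i}.$ Evaluation at
$\xi_{t}$ agrees with $\chi_{t}\circ Q$ on the generators, and so
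\[
(Sf)(\xi_{t})=\chi_{t}(f)\qquad(f\in E).
\]

Set $i_{0}=0.$ For $j=1,\ldots,N$ in turn, make the following choices.
Take $t_{j}>t_{0}$ so close to $t_{0}$ that
\[
|\xi_{t_{j}}(i)|\leq3/N\qquad(i\leq i_{j-1}).
\]
Take $f_{j}$ in $G$ with $\chi_{t_{j}}(f_{j})=1.$ Let $\zeta_{j}$ be
$\xi_{t_{j}}$ with all coordinates beyond $i_{j}$ set to zero, where
$i_{j}>i_{j-1}$ is so large that $(Sf_{j})(\zeta_{j})\geq\frac{1}{2}.$

For a given $i$ there is at most one $j$ with $i_{j-1}<i\leq i_{j}.$ For
that $j$ we have $|\zeta_{j}(i)|\leq2,$ and for every other $j$ we have
$|\zeta_{j}(i)|\leq3/N.$ Thus $\sum_{j}|\zeta_{j}(i)|\leq5.$ Let
$f=f_{1}\vee\cdots\vee f_{N},$ which is in $G.$ By (\ref{eq:free}),
\[
\frac{N}{2}\leq\sum_{j=1}^{N}(Sf)(\zeta_{j})\leq5\|Sf\|\leq10\lambda.\qedhere
\]
\end{proof}

\begin{thm}
\label{thm:sharp}
There is no $\lambda$ for which the separable Banach lattice $Z$ is the
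closure of an increasing union of $\lambda$-projective closed
sublattices. Consequently, if $Z$ is the inductive limit of a sequence
of $1^{+}$-projective Banach lattices $P_{n},$ then the maps
$P_{n}\rightarrow Z$ are not uniformly bounded below. In particular, the
connecting maps are not all isometric.
\end{thm}

\begin{proof}
For each $N,$ all but finitely many terms of an increasing sequence of
closed sublattices with dense union satisfy the distance condition in
Lemma~\ref{lem:lowerBound}. That proves the first statement. If $P$ is
$1^{+}$-projective and $T:P\rightarrow Z$ is a contractive homomorphism
with $\|Tx\|\geq c\|x\|$ for some $c>0,$ then $T(P)$ is a closed
sublattice that is $(2/c)$-projective. The other statements follow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMR-CK}
A.~Avil\'es, G.~Mart\'{\i}nez-Cervantes, and J.~D. Rodr\'{\i}guez~Abell\'an,
\emph{On projective Banach lattices of the form $C(K)$ and $FBL[E]$},
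J. Math. Anal. Appl. \textbf{489} (2020), 124129.

\bibitem{AMR-c0}
A.~Avil\'es, G.~Mart\'{\i}nez-Cervantes, and J.~D. Rodr\'{\i}guez~Abell\'an,
\emph{On the Banach lattice $c_0$},
Rev. Mat. Complut. \textbf{34} (2021), 203--213.

\bibitem{ART}
A.~Avil\'es, J.~Rodr\'{\i}guez, and P.~Tradacete,
\emph{The free Banach lattice generated by a Banach space},
J. Funct. Anal. \textbf{274} (2018), 2955--2977.

\bibitem{Baker}
K.~A. Baker, \emph{Free vector lattices},
Canad. J. Math. \textbf{20} (1968), 58--66.

\bibitem{Beynon}
W.~M. Beynon, \emph{Duality theorems for finitely generated vector lattices},
Proc. London Math. Soc. (3) \textbf{31} (1975), 114--128.

\bibitem{Blackadar}
B.~Blackadar, \emph{Shape theory for $C^*$-algebras},
Math. Scand. \textbf{56} (1985), 249--275.

\bibitem{Freudenthal}
H.~Freudenthal, \emph{Entwicklungen von R\"aumen und ihren Gruppen},
Compositio Math. \textbf{4} (1937), 145--234.

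\bibitem{KaniaNiwinski}
T.~Kania and M.~Niwi\'nski, \emph{Semiprojective Banach lattices},
arXiv:2604.10624, 2026.

\bibitem{LoringShulman}
T.~A. Loring and T.~Shulman,
\emph{Noncommutative semialgebraic sets and associated lifting problems},
Trans. Amer. Math. Soc. \textbf{364} (2012), 721--744.

\bibitem{MeyerNieberg}
P.~Meyer-Nieberg, \emph{Banach lattices},
Universitext, Springer-Verlag, Berlin, 1991.

\bibitem{dePagterWickstead}
B.~de~Pagter and A.~W. Wickstead, \emph{Free and projective Banach lattices},
Proc. Roy. Soc. Edinburgh Sect. A \textbf{145} (2015), 105--143.

\bibitem{Thiel}
H.~Thiel, \emph{Inductive limits of semiprojective $C^*$-algebras},
Adv. Math. \textbf{347} (2019), 597--618.

\end{thebibliography}

\end{document}
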